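\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\shp}{\mathcal{P}}
\newcommand{\BDC}{\mathrm{D}^{\mathrm b}}
\newcommand{\Rc}{{\R\text{-}\mathrm c}}
\newcommand{\ERc}[1]{\mathrm{E}^{\mathrm b}_{\Rc}(\mathrm{I}\,\C_{#1})}
\newcommand{\Sol}{\mathcal{S}ol}
\newcommand{\SolE}{\mathcal{S}ol^{\mathrm E}}
\newcommand{\sh}{\mathsf{sh}}
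\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dual}{\mathrm{D}}
\newcommand{\ctens}{\mathbin{\overset{+}{\otimes}}}
\newcommand{\cetens}{\mathbin{\overset{+}{\boxtimes}}}
\newcommand{\cihom}{\mathrm{R}\mathcal{I}hom^+}
\newcommand{\rhom}{\mathrm{R}\mathcal{H}om}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\bHom}{\overline{\mathrm{Hom}}}
\newcommand{\rsect}{\mathrm{R}\varGamma}
\newcommand{\cat}{\mathsf{C}}
\newcommand{\bcat}{\overline{\mathsf{C}}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A topological characterization of holonomic $\D$-modules]
{On a topological characterization of holonomic $\D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

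\begin{abstract}
The irregular Riemann-Hilbert correspondence embeds holonomic $\D$-modules into
$\R$-constructible enhanced ind-sheaves, and turns regularization into
sheafification. We show that sheafification determines the image of this
embedding. An object is in the image if and only if everything obtained from it
and from $\C$-constructible sheaves, by holomorphic inverse images, tensor
products and inner homs, has a $\C$-constructible sheafification. We also give a
criterion in terms of specialization along pairs of holomorphic discs. Neither
condition mentions $\D$-modules, exponential factors or normal forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a complex manifold $X$. The regular and irregular Riemann-Hilbert
correspondences (see \cite{Kas84,DK16}) are the fully faithful horizontal arrows
in the quasi-commutative diagram
\[
\xymatrix@C=4em@R=4ex{
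\BDC_{\mathrm{hol}}(\D_X)^{\mathrm{op}}\ar[r]^-{\SolE}\ar[d]_{\mathrm{reg}}
& \ERc X\ar[d]^{\sh}\\
\BDC_{\mathrm{rh}}(\D_X)^{\mathrm{op}}\ar[r]^-{\Sol} & \BDC_\Rc(\C_X).}
\]
The vertical arrows are regularization and sheafification, the latter being the
subject of \cite{DK21}. Let us call \emph{holonomic} the objects in the
essential image of $\SolE$.

The image of the bottom arrow is cut out by a topological condition, namely
$\C$-constructibility. The problem of finding a condition of the same kind for
the top arrow is stated in the introduction of \cite{Moc22}. There, Mochizuki
proves that an object is holonomic if its inverse images on all holomorphic
discs are. Ito \cite{Ito20} describes holonomic objects by prescribing their
normal forms after blow-ups and ramifications, and Kuwagaki \cite{Kuw21} builds
another target category from similar local models. In these descriptions,
holonomic $\D$-modules on a disc, or the exponentials $\Ex^{\Re f}$ of Puiseux
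germs $f$, are part of the input.

Our aim is to give a condition which needs no such input. It is not enough to
ask that $\sh(K)$ be $\C$-constructible, as one sees with $K=\Ex^{1/|z|}$ on
the complex line. However, it becomes enough once Grothendieck operations are
taken into account.

By a \emph{system} we mean the datum, for each complex manifold $Y$, of a class
of objects of $\ERc Y$ containing the $\C$-constructible sheaves, these classes
being stable by $\ctens$, $\cihom$ and holomorphic inverse images. Denote by
$\langle K\rangle$ the smallest system containing $K$. Borrowing a term from
\cite{Ver83}, we say that an object $L$ defined near $0\in\C$ is
\emph{monodromic} if its sheafified specialization
$\sh\,\mathrm E\nu^{\mathsf{rb}}_{\{0\}}(L)$ is locally constant on the circle
of directions at $0$.

\begin{theorem}\label{thm:main}
For $K\in\ERc X$, the following conditions are equivalent.
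\begin{itemize}
\item[(a)] $K$ is holonomic.
\item[(b)] $\sh(L)$ is $\C$-constructible for any $L\in\langle K\rangle$.
\item[(c)] Any $L\in\langle K\rangle$ is locally constant outside a nowhere
dense closed complex analytic subset.
\item[(d)] For any two germs at $0\in\C$ of holomorphic maps $\gamma,\gamma'$
with values in $X\times X$, the object
\[
\cihom\bigl(\mathrm E\gamma^{-1}(K\cetens K),\
\mathrm E\gamma'^{-1}(K\cetens K)\bigr)
\]
is monodromic.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
Holonomic objects form the largest system on which sheafification takes
$\C$-constructible values. They also form the largest system whose objects are
locally constant on dense Zariski open subsets.
\end{corollary}

Thus, among $\R$-constructible enhanced ind-sheaves, any theory which has
Grothendieck operations and complex analytic singularities consists of
holonomic $\D$-modules. In particular, exponential factors and Stokes
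structures are forced by these two requirements.

We use Mochizuki's curve test to pass from curves to higher dimension, and the
results of \cite{Moc22,DK18,Ito20} to pass from normal forms on a curve to
$\D$-modules. What we prove is that the conditions above produce normal forms.
Our main tool is the germ formula of D'Agnolo and Kashiwara \cite{DK21}.
Corollary~\ref{cor:main} may be compared with Marker's theorem on semialgebraic
expansions of the complex field \cite{Mar90}, and condition (d) with Teyssier's
test for regularity by endomorphisms \cite{Tey16}.

The paper is organized in the following way.

In \S\ref{se:not} we fix notations and state the results that we quote.

In \S\ref{se:spe} we use the germ formula to build a category of germs in which
rapidly decaying morphisms vanish. This is applied in \S\ref{se:nf} to derive
normal forms from condition (d). In \S\ref{se:near} we show that a
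non-monodromic object gives rise, by complex operations, to a sheaf which is
singular along a real segment, and we conclude the proof.

Appendix~\ref{se:ex} shows that $K\cetens K$ cannot be replaced by $K$ in
condition (d).

\section{Notations and complements}\label{se:not}

Our references are \cite{KS90} for sheaves, \cite{DK16,DK19} for bordered
spaces and enhanced ind-sheaves, and \cite{DK21nu,DK21} for specialization and
sheafification. The base field is $\C$. A complex of sheaves is called locally
constant if its cohomology sheaves are. The letter $\eps$ always denotes a
positive rational number.

\subsection{Enhanced ind-sheaves}

From now on we drop the prefix $\mathrm E$ from the external operations, and
write $f^{-1}$, $f_*$, $f^!$, $f_{!!}$ and $\dual$. We set
\[
\one=\C^{\mathrm E},\qquad [K,L]=\cihom(K,L),
\]
and denote by $e$ the embedding of sheaves into enhanced ind-sheaves. An object
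is locally constant if it is locally a finite direct sum of shifts of $\one$.

Let $Z$ be a locally closed, relatively compact subanalytic subset of a real
analytic manifold. Restricting to $Z$ always means restricting to the bordered
space $Z_\infty=(Z,\overline Z)$. A function on $Z$ is called subanalytic if
its graph is subanalytic in $\overline Z\times\overline\R$. For continuous
subanalytic functions $\vphi$ and $\vphi_-\le\vphi_+$ on $Z$, denote by
$\Ex^\vphi$ and $\Ex^{\vphi_+\rhd\vphi_-}$ the stable objects associated with
the sheaves $\C_{\{t+\vphi\ge0\}}$ and $\C_{\{-\vphi_+\le t<-\vphi_-\}}$ on
$Z\times\R$. They enter a distinguished triangle
\begin{equation}\label{eq:bar}
\Ex^{\vphi_+\rhd\vphi_-}\to\Ex^{\vphi_+}\to\Ex^{\vphi_-}\xrightarrow{+1}.
\end{equation}
One has $\Ex^\vphi\ctens\Ex^\psi\simeq\Ex^{\vphi+\psi}$, and
$\Ex^\vphi\simeq\one$ if $\vphi$ is bounded. If $Z=U$ is open, then
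\begin{equation}\label{eq:hom}
\Hom(\Ex^\psi,\Ex^\vphi[n])\simeq
\varinjlim_{c\to+\infty}H^n\bigl(U,\,U\cap\{\vphi-\psi>c\};\C\bigr).
\end{equation}
Indeed, by \cite[\S4.7]{DK16} the left hand side is the limit of
$\Hom(\C_{\{t+\psi\ge0\}},\C_{\{t+\vphi\ge c\}}[n])$. For
$\pi\colon U\times\R\to U$ the projection, one concludes by the isomorphisms
\begin{align*}
\C_{\{t+\vphi\ge c\}}&\simeq\rhom(\C_{\{t+\vphi>c\}},\pi^!\C_U[-1]),\\
\mathrm R\pi_!\,\C_{\{t+\psi\ge0,\ t+\vphi>c\}}
&\simeq\C_{\{\vphi-\psi\le c\}}[-1].
\end{align*}

\subsection{Constructible objects}

By \cite[\S4.9]{DK16} and \cite[\S3.3]{DK19}, $\R$-con\-struct\-ibility is
preserved by $\ctens$, $\cihom$, duality, inverse images and semiproper direct
images. On such objects duality is an involution, which exchanges $f^{-1}$ with
$f^!$, and $f_*$ with $f_{!!}$ for $f$ semiproper. One has
$[K,L]\simeq\dual(K\ctens\dual L)$.

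\begin{proposition}[{\cite[Lemma 4.9.9]{DK16}}]\label{pro:str}
For $K\in\ERc{Z_\infty}$, there is a finite subanalytic stratification of $Z$
such that, on each stratum, $K$ is a finite direct sum of shifts of objects of
the form $\Ex^\vphi$ or $\Ex^{\vphi_+\rhd\vphi_-}$.
\end{proposition}

We shall need two facts on a subanalytic function $\vphi(s,r)$, where $s$ runs
over a relatively compact subanalytic set and $r\to0+$.
\begin{itemize}
\item[(F1)] If $s$ is a real variable, then near all but finitely many of its
values one has $\vphi=r^{-d}G(s,r^{1/q})$, with $d\in\Q$, $q$ a positive
integer and $G$ real analytic. This is Puiseux's theorem with parameters
\cite{Paw84}.
\item[(F2)] For fixed $s$, the germ $\vphi(s,\cdot)$ is zero or is equivalent
to $c\,r^{-d}$ with $c\ne0$ and $d\in\Q$. Only finitely many $d$ occur as $s$
varies. This follows from the preparation theorem \cite{LR97}.
\end{itemize}

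\subsection{Sheafification}\label{sse:sh}

The following properties of the functor $\sh$ are found in \cite[\S3]{DK21}.
One has $\sh\,e\simeq\mathrm{id}$. Sheafification commutes with proper direct
images, and with inverse images by submersions of manifolds. It preserves
$\R$-constructibility, and commutes with duality on $\R$-constructible objects.
There is a natural morphism
\begin{equation}\label{eq:shbox}
\sh(K)\boxtimes\sh(L)\to\sh(K\cetens L).
\end{equation}

\subsection{Holonomic objects}\label{sse:hol}

By \cite[\S9]{DK16}, holonomic objects are stable by $\ctens$, duality and
holomorphic inverse images, and $e(F)$ is holonomic for $F$ a
$\C$-constructible complex. Hence they form a system. Their sheafification is
$\C$-constructible, since $\sh\,\SolE\simeq\Sol$. They are locally constant
outside the singular locus of the corresponding complex of $\D$-modules.

Let $z=re^{i\theta}$ be a local coordinate centered at a point of a complex
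curve. For $\theta\in S^1$, denote by $\shp_\theta$ the space of finite sums
$\sum_{d\in\Q_{>0}}c_dz^{-d}$, seen as germs of holomorphic functions on small
sectors around $\theta$. These spaces form a local system on $S^1$. Let us say
that an object $K$ has a \emph{normal form} at the given point if, for any
$\theta$, its restriction to a small sector around $\theta$ is a finite direct
sum of objects $\Ex^{\Re f}[n]$ with $f\in\shp_\theta$.

\begin{theorem}\label{thm:known}
Let $K\in\ERc X$.
\begin{itemize}
\item[(i)] \textup{(\cite[Theorem 1.1]{Moc22})} If $\gamma^{-1}K$ is holonomic
for any holomorphic map $\gamma$ from the unit disc to $X$, then $K$ is
holonomic.
\item[(ii)] \textup{(\cite[Theorem 1.1]{Ito20}, see also \cite{Moc22,DK18})} If
$X$ is a curve and $K$ has a normal form at each point, then $K$ is holonomic.
\end{itemize}
\end{theorem}

Concerning (ii), note that $K$ is then locally constant outside a discrete set,
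along which its cohomology objects have a quasi-normal form in the sense of
\cite{Ito20}.

\section{Sheafified specialization}\label{se:spe}

The germ formula describes sections of a sheafified specialization as
morphisms. We observe here that such morphisms can be composed, and study the
resulting category.

\subsection{Germ formula}

Let $S$ be a real analytic manifold, let $r$ be the coordinate of $\R$, and
consider the morphisms
\[
S=S\times\{0\}\xrightarrow{\ i\ }S\times\R\xleftarrow{\ j\ }
(S\times\R_{>0},\,S\times\R).
\]
For $K$ an $\R$-constructible object on the latter bordered space, set
\[
\Psi(K)=\sh(i^{-1}j_*K)\quad\in\BDC_\Rc(\C_S).
\]

Let $J\subset S$ be compact. A \emph{sectorial neighborhood} of $J$ is a set
$U=V\times(0,r_0)$, with $r_0<1$ and $V\supset J$ open, subanalytic and
relatively compact. Consider the triangulated category of germs
\[
\cat_J=\varinjlim_U\ERc{U_\infty}.
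\]
We write $\cat_s$ if $J=\{s\}$, and $\cat_\pt$ if $S$ is a point. Near $J$, the
complex $\Psi(K)$ only depends on the germ of $K$ in $\cat_J$. In polar
coordinates, an $\R$-constructible object $K$ defined near $0\in\C$ gives an
object of $\cat_{S^1}$, and $\Psi(K)=\sh\,\mathrm E\nu^{\mathsf{rb}}_{\{0\}}(K)$.

Set $P_\eps=\Ex^{0\rhd-r^{-\eps}}$. For $\eps'<\eps$ there are natural
morphisms $P_{\eps'}\to P_\eps\to\one$. The germ formula
\cite[Proposition 4.1]{DK21}, applied to $j_*K$, reads
\begin{equation}\label{eq:germ}
H^n(J;\Psi(K))\simeq\varinjlim_{\eps\to0+}\Hom_{\cat_J}(P_\eps,K[n]),
\end{equation}
functorially in $K$ and $J$. (In loc.\ cit.\ the limit is taken over the
functions $\delta r^{-\eps}$. Among their germs, those with $\delta=1$ are
cofinal.)

\begin{definition}
We say that $K\in\cat_s$ is \emph{monodromic at $s$} if $\Psi(K)$ is locally
constant near $s$.
\end{definition}

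\begin{lemma}\label{lem:exp}
Let $\vphi$ be a continuous subanalytic function on a sectorial neighborhood of
$s\in S$. In \textup{(iii)} and \textup{(iv)}, assume that $S$ has dimension
one, with coordinate $\theta$, and that $d>0$.
\begin{itemize}
\item[(i)] If $\vphi$ is bounded, then $\Psi(\Ex^\vphi)\simeq\C_S$ near $s$.
\item[(ii)] If $|\vphi|\ge r^{-d}$ for some $d>0$, then
$\Psi(\Ex^\vphi)_s\simeq0$.
\item[(iii)] If $\vphi=r^{-d}G(\theta,r^{1/q})$ with $G$ analytic, and $s$ is a
simple zero of $G(\cdot,0)$, then $\Psi(\Ex^\vphi)_s\simeq0$.
\item[(iv)] If $\vphi=r^{-d}G(\theta)$ with $G\le0$ and $G(s)=0$, then
$\Psi(\Ex^\vphi)_s\not\simeq0$.
\end{itemize}
In particular, $\Ex^{\Re f}$ is monodromic at $\theta$ for any
$f\in\shp_\theta$.
\end{lemma}

\begin{proof}
(i) is clear. By \eqref{eq:bar}, \eqref{eq:hom} and \eqref{eq:germ}, there is a
long exact sequence
\[
\cdots\to\varinjlim H^n(U,A)\to\varinjlim H^n(U,B)\to
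H^n\Psi(\Ex^\vphi)_s\to\cdots,
\]
where $A=U\cap\{\vphi>c-r^{-\eps}\}$ and $B=U\cap\{\vphi>c\}$. The limit is
over $(\eps,c,U)$, so that we may take $\eps<d$, $c>0$, and then $U$ a small
box.

In case (ii), $A$ and $B$ are both empty or both equal to $U$. In case (iii),
$\vphi$ is strictly monotone in $\theta$. Each of $A$ and $B$ meets every slice
$\{r=\mathrm{const}\}$ of $U$ in a non-empty interval, adjacent to a fixed end
of the slice. Hence both are contractible. In case (iv), $B$ is empty and $A$
is not, so that $\C$ injects into $H^0\Psi(\Ex^\vphi)_s$.
\end{proof}

\subsection{Residual category}

For $K,L\in\cat_J$, set
\begin{equation}\label{eq:bhom}
\bHom_J(K,L)=\varinjlim_{\eps\to0+}\Hom_{\cat_J}(P_\eps\ctens K,L)
\simeq H^0\bigl(J;\Psi([K,L])\bigr).
\end{equation}

The object $P_\eps$ comes from the sheaf $\C_{\{0\le t<r^{-\eps}\}}$. The
$n$-th convolution power of this sheaf lives in degrees $\ge0$. Its $H^0$ is
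the sheaf itself, since the convex set
$\{t_1+\dots+t_n=t,\ 0\le t_k<r^{-\eps}\}$ is compact and non-empty exactly for
$0\le t<r^{-\eps}$. This identification is induced by applying $P_\eps\to\one$
to any $n-1$ of the factors. We get a morphism $P_\eps\to P_\eps\ctens P_\eps$.
It is coassociative, has counit $P_\eps\to\one$, and is compatible with the
change of $\eps$, because these properties can be checked on $H^0$.

\begin{definition}
The \emph{residual category} $\bcat_J$ has the same objects as $\cat_J$, and
morphisms given by \eqref{eq:bhom}. The composition of
$u\colon P_\eps\ctens K\to L$ and $v\colon P_\eps\ctens L\to M$ is
\[
P_\eps\ctens K\to P_\eps\ctens P_\eps\ctens K\xrightarrow{\ u\ }
P_\eps\ctens L\xrightarrow{\ v\ }M.
\]
\end{definition}

This is an additive category. There are additive functors $\cat_J\to\bcat_J$,
and $\bcat_J\to\bcat_{J'}$ for $J'\subset J$. By Lemma~\ref{lem:exp}~(i), the
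objects $\Ex^\vphi$ do not vanish in $\bcat_s$.

\begin{lemma}\label{lem:tri}
Let $K'\xrightarrow{u}K\xrightarrow{v}K''\xrightarrow{+1}$ be a distinguished
triangle in $\cat_J$.
\begin{itemize}
\item[(i)] If $u$ is the first injection of a decomposition
$K\simeq K'\oplus T$ in $\bcat_J$, then $K''\simeq T$ in $\bcat_J$.
\item[(ii)] If $v$ vanishes in $\bcat_J$, then $K'\simeq K\oplus K''[-1]$ in
$\bcat_J$.
\end{itemize}
\end{lemma}

\begin{proof}
For any $L$, the functor $\bHom_J(L,\cdot)$ is cohomological on $\cat_J$. In
case (i), it thus sends $T\to K\to K''$ to a bijection. In case (ii), it sends
$K''[-1]\to K'\to K$ to a short exact sequence, and the choice $L=K$ provides a
section of $u$. In both cases one concludes by Yoneda's lemma.
\end{proof}

The next lemma refines a computation of the multiplicity test functor in
\cite{DK18}.

\begin{lemma}\label{lem:split}
Assume that $\vphi_+-\vphi_-\ge r^{-\eps}$ on a sectorial neighborhood of $J$.
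For $K,L\in\cat_J$, let $F$ be one of the functors $[K,L\ctens\cdot\,]$ or
$[K\ctens\cdot\,,L]$. Then $F(\Ex^{\vphi_+})$ and $F(\Ex^{\vphi_-})$ are, up to
shift, direct summands of $F(\Ex^{\vphi_+\rhd\vphi_-})$ in $\bcat_J$.
\end{lemma}

\begin{proof}
The morphism $P_\eps\ctens\Ex^{\vphi_+}\to\Ex^{\vphi_-}$ comes from a morphism
of sheaves
\[
\C_{\{-\vphi_+\le t<-\vphi_++r^{-\eps}\}}\to\C_{\{t\ge-\vphi_-\}},
\]
which is zero since the two sets are disjoint. Hence
$M\ctens\Ex^{\vphi_+}\to M\ctens\Ex^{\vphi_-}$ vanishes in $\bcat_J$ for any
$M$, and so does $M\ctens\Ex^{-\vphi_-}\to M\ctens\Ex^{-\vphi_+}$. As
exponentials are invertible for $\ctens$, the image of
$\Ex^{\vphi_+}\to\Ex^{\vphi_-}$ by $F$ is one of these morphisms, with
$M=[K,L]$. Now apply Lemma~\ref{lem:tri}~(ii) to the image of \eqref{eq:bar}.
\end{proof}

\begin{lemma}\label{lem:retract}
Let $\theta\in S^1$. If $K$ is monodromic at $\theta$, so is any direct summand
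of $K$ in $\bcat_\theta$.
\end{lemma}

\begin{proof}
A direct summand $L$ in $\bcat_\theta$ is also a direct summand in $\bcat_J$,
for $J$ a small compact arc around $\theta$. By \eqref{eq:germ}, the complex
$\Psi(L)|_J$ is locally constant if and only if the maps
$\bHom_J(\one,L[n])\to\bHom_{\theta'}(\one,L[n])$ are bijective for all $n$ and
all $\theta'\in J$. This property passes from $K$ to its direct summands in
$\bcat_J$.
\end{proof}

\subsection{Phases}\label{sse:phases}

Let $K\in\cat_{S^1}$. By Proposition~\ref{pro:str} and (F1), all but finitely
many directions $\theta$ are \emph{generic} in the following sense. In
$\cat_\theta$, the object $K$ is a finite direct sum of shifts of objects
$\Ex^\vphi$ and $\Ex^{\vphi_+\rhd\vphi_-}$, where
$\vphi_+-\vphi_-\ge r^{-\eps}$, and where each of the functions $\vphi$,
$\vphi_\pm$ is a finite sum
\begin{equation}\label{eq:phase}
\sum_{d\in\Q_{>0}}r^{-d}g_d(\theta),\qquad g_d\text{ real analytic}.
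\end{equation}
Here we discarded the bounded parts of the functions, and the summands with
$\vphi_+-\vphi_-$ bounded, which are zero. We fix such a decomposition, and
call the functions $\vphi$, $\vphi_\pm$ the \emph{phases} of $K$ at $\theta$.
The phases of an object of $\cat_\pt$ are defined in the same way. They are
zero or tend to $\pm\infty$.

By Lemma~\ref{lem:split} and its proof, $K$ is isomorphic in the residual
category to a direct sum of shifts of the exponentials of its phases, and each
phase occurs in this sum.

At an arbitrary direction, one has an analogue of Nakayama's lemma.

\begin{lemma}\label{lem:nak}
Let $\theta\in S^1$ and $K\in\cat_\theta$. If $K$ or $K\ctens K$ vanishes in
$\bcat_\theta$, then $K$ vanishes in $\cat_\theta$.
\end{lemma}

\begin{proof}
Assume $K\not\simeq0$ in $\cat_\theta$, and apply Proposition~\ref{pro:str}.
There are a stratum $Z$ and a summand of $K|_Z$ which vanishes on no sectorial
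neighborhood of $\theta$. Then $(\theta,0)\in\overline Z$ and, if this summand
is a shift of $\Ex^{\vphi_+\rhd\vphi_-}$, the function $\vphi_+-\vphi_-$ is
unbounded near $(\theta,0)$. By the curve selection lemma there is a
subanalytic arc $\gamma(r)=(\theta(r),r)$ in $Z$, tending to $(\theta,0)$,
along which $\vphi_+-\vphi_-\to+\infty$ in the latter case.

Since $\gamma^{-1}P_\eps\simeq P_\eps$, the inverse image by $\gamma$ induces a
functor $\bcat_\theta\to\bcat_\pt$. By Lemma~\ref{lem:split}, $\gamma^{-1}K$
has a direct summand $\Ex^\vphi[n]$ in $\bcat_\pt$. Applying the lemma twice,
$\gamma^{-1}(K\ctens K)$ has the direct summand $\Ex^{2\vphi}[2n]$. Hence
neither $K$ nor $K\ctens K$ vanishes in $\bcat_\theta$.
\end{proof}

\section{Normal form}\label{se:nf}

This section contains the main step of the proof, which takes place in
dimension one.

\begin{theorem}\label{thm:nf}
Let $K$ be an $\R$-constructible object defined near $0\in\C$. Assume that
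\begin{equation}\label{eq:four}
[\,x_1^{-1}K\ctens x_2^{-1}K,\ x_3^{-1}K\ctens x_4^{-1}K\,]
\end{equation}
is monodromic for all non-constant holomorphic germs
$x_k\colon(\C,0)\to(\C,0)$. Then $K$ has a normal form at $0$.
\end{theorem}

We keep this assumption on $K$ until the end of the section.

\subsection{Substitutions}

A \emph{Puiseux germ} at $\theta\in S^1$ is a holomorphic function on a small
sector around $\theta$ which is meromorphic at $0$ as a function of $z^{1/q}$,
for some $q$. Call it a \emph{substitution} if its leading term is $cz^d$ with
$c\ne0$ and $d>0$. A substitution $x$ sends the direction $\theta$ to the
direction $x(\theta)=\arg c+d\theta$, and gives a functor
$x^{-1}\colon\cat_{x(\theta)}\to\cat_\theta$.

\begin{lemma}\label{lem:sub}
Let $x_1,\dots,x_4$ be substitutions at $\theta$. For each $k$, let $K_k$ be
either $x_k^{-1}K$ or, if $x_k(\theta)$ is generic, $\Ex^{\vphi\circ x_k}$ for
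some phase $\vphi$ of $K$ at $x_k(\theta)$. Then
$[K_1\ctens K_2,K_3\ctens K_4]$ is monodromic at $\theta$.
\end{lemma}

\begin{proof}
A ramification $z=\zeta^q$ makes all the $x_k$ holomorphic. It identifies small
sectors, and transforms $P_\eps$ into $P_{q\eps}$. Hence \eqref{eq:four} is
monodromic at $\theta$. By Lemmas~\ref{lem:split} and \ref{lem:retract}, one
may then replace the factors by exponentials one at a time.
\end{proof}

\subsection{Harmonicity of the phases}

\begin{proposition}\label{pro:harm}
Any phase of $K$ at a generic direction $\theta_0$ is of the form $\Re f$ with
$f\in\shp_{\theta_0}$.
\end{proposition}

\begin{proof}
A term of \eqref{eq:phase} is harmonic if and only if it is of the form
$\Re(cz^{-d})$. Assume that a phase $\vphi$ has a non-harmonic term, and let
$d$ be the largest exponent of such a term. Write $\vphi=\Re f+\psi$, where
$\Re f$ is the sum of the terms with exponent $>d$. We shall construct
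substitutions which contradict Lemma~\ref{lem:sub}.

\smallskip\noindent(i) We first make $f$ linear. If $f\ne0$, write $f=cw$,
where the constant $c$ has modulus one and $\arg w\to0$ along the ray
$\theta_0$. If $f=0$, set $c=0$ and $w=(e^{-i\theta_0}z)^{-2d}$. In both cases
the inverse function $z(w)$ is a substitution in the variable $1/w$, which
sends the direction $0$ to $\theta_0$. Write $w=Re^{i\vartheta}$, and consider
$\vphi$ and $\psi$ as functions of $w$. Then
\[
\vphi=\Re(cw)+\psi,\qquad \psi=R^aH(\vartheta,R^{-1/q}),
\]
with $a\in\Q$, $0<a<1$, and $H$ analytic near $(0,0)$. Set
$H_0=H(\cdot,0)$. The function $R^aH_0(\vartheta)$ is not harmonic, being the
composition of $r^{-d}g_d(\theta)$ with the leading term of $z(w)$. Set
\[
h(\vartheta)=e^{-ia\vartheta}(aH_0-iH_0').
\]
Since $h'=-ie^{-ia\vartheta}(a^2H_0+H_0'')$, the analytic function $h$ is not
constant. One has $2\partial_w\psi=w^{a-1}h(\vartheta)+O(R^{a-1-1/q})$, and the
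second derivatives of $\psi$ are $O(R^{a-2})$. Hence, for $|\delta|=o(R)$,
\begin{equation}\label{eq:taylor}
\begin{split}
\vphi(w+\delta)-\vphi(w)={}&\Re\bigl(c\delta+\delta w^{a-1}h(\vartheta)\bigr)\\
&+O\bigl(|\delta|R^{a-1-1/q}+|\delta|^2R^{a-2}\bigr).
\end{split}
\end{equation}

\smallskip\noindent(ii) Let $u\in\C^\times$ and
$\eps\le\min(1/q,\,a/2,\,1-a)$. Set $\delta_1=uw^{1-a+\eps}$ and
\[
\delta_2=\begin{cases}
-uw^{2-2a+\eps}&\text{if }c=0,\\
-\delta_1-c^{-1}uh(0)w^\eps&\text{if }c\ne0,
\end{cases}
\qquad
k(\vartheta)=\begin{cases}
h(\vartheta)-h(2\vartheta)&\text{if }c=0,\\
h(\vartheta)-h(0)&\text{if }c\ne0.
\end{cases}
\]
The four substitutions $z(w)$, $z(w^2)$, $z(w+\delta_1)$, $z(w^2+\delta_2)$
send the direction $0$ to $\theta_0$. By Lemma~\ref{lem:sub}, $\Ex^\Phi$ is
monodromic at $0$, where
\[
\Phi=\vphi(w+\delta_1)-\vphi(w)+\vphi(w^2+\delta_2)-\vphi(w^2).
\]
Let us apply \eqref{eq:taylor} at $w$ and at $w^2$. The first difference is
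$\Re(c\delta_1+uw^\eps h(\vartheta))$ up to
$O(R^{\eps-1/q}+R^{2\eps-a})$. If $c=0$, the second one is
$-\Re(uw^\eps h(2\vartheta))$ up to $O(R^{\eps-2/q}+R^{2\eps-2a})$. If $c\ne0$,
it is $\Re(c\delta_2)$ up to $O(R^{a-1+\eps})$. All these errors are bounded,
so that
\[
\Phi=R^\eps G(\vartheta)+O(1),\qquad
G(\vartheta)=\Re\bigl(ue^{i\eps\vartheta}k(\vartheta)\bigr).
\]

\smallskip\noindent(iii) As $h$ is not constant, one has
$k=\vartheta^mk_1(\vartheta)$ with $m\ge1$ and $k_1(0)\ne0$. If $m$ is even,
take $u=-1/k_1(0)$, so that $G=-\vartheta^m+O(\vartheta^{m+1})$. If $m$ is odd,
take $u=\pm i/k_1(0)$, so that
\[
G=\mp\Bigl(\eps+\Im\frac{k_1'(0)}{k_1(0)}\Bigr)\vartheta^{m+1}
+O(\vartheta^{m+2}),
\]
and choose $\eps$ and the sign so that the leading coefficient is negative. In
both cases $G(0)=0$, and $G(\vartheta)<0$ for small $\vartheta\ne0$. By
Lemma~\ref{lem:exp}~(ii) and (iv), the direction $0$ is an isolated point of
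the support of $\Psi(\Ex^\Phi)$. This is a contradiction.
\end{proof}

\subsection{Residual normal form}

Next, we carry the decomposition at a generic direction across the non-generic
ones.

\begin{proposition}\label{pro:res}
For any $\theta_0\in S^1$, the object $K$ is isomorphic in $\bcat_{\theta_0}$
to a finite direct sum of objects $\Ex^{\Re f}[n]$ with $f\in\shp_{\theta_0}$.
\end{proposition}

\begin{proof}
Let $\theta_1$ be a generic direction, and $J\ne S^1$ a compact arc containing
$\theta_0$ and $\theta_1$. By \S\ref{sse:phases} and
Proposition~\ref{pro:harm}, one has
\begin{equation}\label{eq:KT}
K\simeq T=\bigoplus_{l=1}^m\Ex^{\Re f_l}[n_l]\quad\text{in }\bcat_{\theta_1},
\end{equation}
where the $\Re f_l$ are the phases at $\theta_1$. By analytic continuation of
the $f_l$, consider $T$ as an object of $\cat_J$.

\smallskip\noindent(i) Assume $m=0$. Then $K\simeq0$ in $\cat_{\theta_1}$, so
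that the locally constant complex $\Psi([K\ctens K,K\ctens K])$ vanishes on the
whole circle. By \eqref{eq:bhom} and Lemma~\ref{lem:nak}, $K\simeq0$ in
$\cat_{\theta_0}$.

\smallskip\noindent(ii) Assume $m>0$. Let $f$ be one of the $f_l$, and let
$\theta\in J$. We claim that there are substitutions $y_1,y_2,y_3$ at $\theta$,
sending $\theta$ to $\theta_1$, such that
\[
f\circ y_1+f\circ y_2-f\circ y_3=f.
\]
On the left, $f$ stands for its germ at $\theta_1$, and on the right for its
germ at $\theta$. If $f=0$, take rotations. Otherwise, let $\beta$ be the limit
of $\arg f$ along the ray $\theta_1$. By inverting $f$, any unbounded Puiseux
germ at $\theta$ whose argument tends to $\beta$ along the ray $\theta$ can be
written as $f\circ y$, with $y$ a substitution sending $\theta$ to $\theta_1$.
Let $g$ be a monomial with this property, whose pole order exceeds that of $f$.
The claim follows by considering the germs $g$, $g+f$ and $2g$.

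Set $E_k=\Ex^{\Re f\circ y_k}$. Then
\begin{align*}
[\Ex^{\Re f},K]&\simeq[E_1\ctens E_2,\ E_3\ctens K],\\
[K,\Ex^{\Re f}]&\simeq[E_3\ctens K,\ E_1\ctens E_2],\\
[K,K]&\simeq[E_1\ctens K,\ E_1\ctens K].
\end{align*}
By Lemma~\ref{lem:sub}, the objects $[T,K]$, $[K,T]$ and $[K,K]$ are monodromic
at each point of $J$. So is $[T,T]$, by Lemma~\ref{lem:exp}. It then follows
from \eqref{eq:bhom} that the functor $\bcat_J\to\bcat_{\theta_1}$ is fully
faithful on the objects $K$ and $T$. Hence the isomorphism \eqref{eq:KT} holds
in $\bcat_J$, and therefore in $\bcat_{\theta_0}$.
\end{proof}

\subsection{Lifting}

For $f,g\in\shp_\theta$, write $g\preceq f$ if $\Re g\le\Re f$ on a small
sector around $\theta$. This is a partial order. If $g\ne f$, it means that the
leading term of $g-f$ has negative real part on the ray $\theta$. Arguing as in
Lemma~\ref{lem:exp}, one deduces from \eqref{eq:hom} that
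\begin{equation}\label{eq:order}
\Hom_{\cat_\theta}(\Ex^{\Re f},\Ex^{\Re g}[n])\simeq
\begin{cases}\C&\text{if }n=0\text{ and }g\preceq f,\\
0&\text{otherwise.}\end{cases}
\end{equation}
Denote by $\mathsf A_\theta\subset\cat_\theta$ the full subcategory of finite
direct sums of objects $\Ex^{\Re f}$ with $f\in\shp_\theta$.

\begin{lemma}\label{lem:lift}
Let $L\in\cat_\theta$ be isomorphic in $\bcat_\theta$ to
$T=\bigoplus_{l=1}^m\Ex^{\Re f_l}[n_l]$, with $f_l\in\shp_\theta$. Then $L$
belongs to the triangulated subcategory of $\cat_\theta$ generated by
$\mathsf A_\theta$.
\end{lemma}

\begin{proof}
We argue by induction on $m$, the case $m=0$ being Lemma~\ref{lem:nak}. Assume
that $f=f_1$ is minimal among the $f_l$, and that $n_1=0$. It is enough to lift
the first injection $\Ex^{\Re f}\to L$ from $\bcat_\theta$ to $\cat_\theta$.
Indeed, the induction hypothesis then applies to the cone of the lift, by
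Lemma~\ref{lem:tri}~(i).

\smallskip\noindent(i) Let $J$ be a compact arc around $\theta$ such that the
isomorphism $L\simeq T$ is defined in $\bcat_J$. By minimality of $f$, there is
an open arc $I\ni\theta$, relatively compact in the interior of $J$, with the
following property. If $f_l-f\ne0$ has leading term $cz^{-d}$, then
$\theta'\mapsto\Re(ce^{-id\theta'})$ is either positive on $\overline I$, or
vanishes at $\theta$ and has nowhere vanishing derivative on $\overline I$.
Denote by $\Ex^\vphi_I\in\cat_J$ the extension by zero of $\Ex^\vphi$ from the
sector over $I$.

Let $\rho(r)$ be a subanalytic germ tending to $+\infty$, and let $c'\in\R$.
For $r_0$ small, the set $\{\Re(f_l-f)+\rho>c'\}$ meets each slice of
$I\times(0,r_0)$ in a non-empty interval adjacent to a fixed end. It is thus
contractible, and \eqref{eq:hom} gives
\[
\Hom_{\cat_J}(\Ex_I^{\Re f-\rho},T[n])=0\quad\text{for all }n.
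\]
Using this for $\rho$ and for $\rho+r^{-\eps}$, we obtain
\begin{equation}\label{eq:van}
\bHom_J(\Ex_I^{\Re f-\rho},L[n])\simeq\bHom_J(\Ex_I^{\Re f-\rho},T[n])=0.
\end{equation}

\smallskip\noindent(ii) Let $p\colon I\times(0,r_0)\to(0,r_0)$ be the
projection, and set
\[
M=p_*\bigl([\Ex^{\Re f},L]|_{I\times(0,r_0)}\bigr)\quad\in\cat_\pt.
\]
By adjunction, \eqref{eq:van} reads $\bHom_\pt(\Ex^{-\rho},M[n])=0$. The
exponential of a phase of $M$ is a non-zero direct summand of a shift of $M$ in
$\bcat_\pt$. Therefore no phase of $M$ tends to $-\infty$. By \eqref{eq:hom},
it follows that $\Hom_{\cat_\pt}(\Ex^{-r^{-\eps}},M[n])=0$ for all $\eps$ and
$n$. Hence
\[
\Hom_{\cat_\pt}(\one,M)\xrightarrow{\sim}\bHom_\pt(\one,M).
\]
By adjunction again, the map
$\Hom_{\cat_J}(\Ex_I^{\Re f},L)\to\bHom_J(\Ex_I^{\Re f},L)$ is bijective. Since
$\Ex_I^{\Re f}\to\Ex^{\Re f}$ is an isomorphism in $\cat_\theta$, this provides
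the lift.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nf}}

The last step is global on the circle. It is a variant of the strictness of
morphisms of Stokes-filtered local systems, due to Deligne and Malgrange (see
\cite[Chapter 3]{Sab13}).

\begin{proof}
(i) By \eqref{eq:order}, a morphism of $\mathsf A_\theta$ is a scalar matrix,
triangular for $\preceq$. The same matrix defines a morphism between the
corresponding direct sums of the sheaves $\C_{\{t+\Re f\ge0\}}$ on a small
sector. We thus get a triangulated functor from the bounded homotopy category
$\mathrm K^{\mathrm b}(\mathsf A_\theta)$ to $\cat_\theta$, which is fully
faithful by \eqref{eq:order}. By Proposition~\ref{pro:res} and
Lemma~\ref{lem:lift}, $K$ is represented in $\cat_\theta$ by a bounded complex
$(C,\partial)$ of objects of $\mathsf A_\theta$.

A non-zero entry of $\partial$ of the form $\Ex^{\Re f}\to\Ex^{\Re f}$ allows
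one to split off a contractible complex. Hence we may assume that $C$ is
\emph{minimal}, that is, has no such entry. An endomorphism of a minimal
complex which is homotopic to the identity differs from it by a strictly
triangular matrix, and is thus invertible. So, $C$ is unique up to an
isomorphism of complexes.

\smallskip\noindent(ii) Consider the germ of function on small sectors around
$\theta$
\[
v_\theta=\max\{\Re(g-f)\,;\ \partial\text{ has a non-zero entry }
\Ex^{\Re f}\to\Ex^{\Re g}\},
\]
with $v_\theta=-\infty$ if $\partial=0$. It does not depend on the choice of
$C$. In fact, let $a$ be an isomorphism of complexes. If $a\partial a^{-1}$ has
a non-zero entry from $f'$ to $g'$, then $\partial$ has a non-zero entry from
some $f\preceq f'$ to some $g\succeq g'$, and $\Re(g'-f')\le\Re(g-f)$. The
opposite inequality between the maxima follows by symmetry.

The complex $C$ is also a minimal representative of $K$ at the directions close
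to $\theta$. Hence the germs $v_\theta$ patch into a function $v$ on a small
punctured disc. As $S^1$ is connected, $v$ is either identically $-\infty$, or
everywhere finite.

\smallskip\noindent(iii) Assume that $v$ is finite. Then $v$ is subharmonic,
being locally a maximum of finitely many harmonic functions. By minimality and
the compactness of $S^1$, one has $v\le-r^{-\eps}$ for some $\eps$ and all
small $r$. On the other hand, the mean of $v$ on the circle of radius $r$ is a
convex function of $\log r$, and is thus bounded from below by an affine
function of $\log r$. This is impossible. Therefore $\partial=0$ at every
direction, which means that $K$ has a normal form.
\end{proof}

\section{Nearby cycles}\label{se:near}

The functor $\Psi$ involves a real blow-up, and is not among the operations of
a system. Its complex counterpart only retains the cohomology of the circle of
directions. We show here how to recover the singularities of $\Psi(K)$, by
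letting $K$ interact with its own dual at a much smaller scale.

\subsection{K\"unneth formula}

Let $S_1$ and $S_2$ be both circles or both points, let $K_k\in\cat_{S_k}$, and
set $I=(1/2,2)$. For an integer $b>0$, denote by $K_1\boxtimes_bK_2$ the
inverse image of $K_1\cetens K_2$ by the map
\begin{gather*}
\beta\colon(S_1\times S_2\times I)\times\R\to(S_1\times\R)\times(S_2\times\R),\\
(\theta_1,\theta_2,s,r)\mapsto\bigl((\theta_1,r^b),(\theta_2,sr)\bigr),
\end{gather*}
restricted to small $r>0$. By adjunction there is a morphism
$\beta^{-1}(j_*K_1\cetens j_*K_2)\to j_*(K_1\boxtimes_bK_2)$. Restricting it to
$r=0$ and using \eqref{eq:shbox}, we get a morphism on $S_1\times S_2\times I$
\[
\kappa(K_1,K_2)\colon\Psi(K_1)\boxtimes\Psi(K_2)\boxtimes\C_I\to
\Psi(K_1\boxtimes_bK_2).
\]

\begin{proposition}\label{pro:kun}
For $b$ large enough, $\kappa(K_1,K_2)$ is an isomorphism.
\end{proposition}

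\begin{proof}
(i) Let $S_1$ and $S_2$ be points. Call order of a non-zero phase the number
$d>0$ such that it is equivalent to $cr^{-d}$ with $c\ne0$. We claim that
$\kappa$ is an isomorphism if $bd_1\ne d_2$ whenever $d_k$ is the order of a
non-zero phase of $K_k$. By \eqref{eq:bar}, we may assume $K_k=\Ex^{\vphi_k}$.
If $\vphi_1=\vphi_2=0$, then $\kappa$ is the identity of $\C_I$. Otherwise
$|\vphi_1(r^b)+\vphi_2(sr)|\ge r^{-\eps}$ for some $\eps$ and small $r$, and
both sides vanish by Lemma~\ref{lem:exp}~(ii).

\smallskip\noindent(ii) Let $S_1$ and $S_2$ be circles. For a compact arc $J$,
let $K_{k,J}$ be obtained from $K_k$ by restriction to the closed sector over
$J$ and extension by zero. Let $M_{k,J}\in\cat_\pt$ be its direct image along
the circle. By proper base change, the objects $M_{k,J}$ are the restrictions
of a single $\R$-constructible object, with the endpoints of $J$ as parameters.
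By Proposition~\ref{pro:str} and (F2), the orders of their phases form a finite
set. By (i), for $b$ large, $\kappa(M_{1,J_1},M_{2,J_2})$ is an isomorphism for
all $J_1$ and $J_2$.

\smallskip\noindent(iii) The functors $j_*$, $i^{-1}$, $\sh$ and the exterior
products commute with the proper direct images along the circles. Hence
$\kappa(M_{1,J_1},M_{2,J_2})$ is the direct image on $I$ of
$\kappa(K_{1,J_1},K_{2,J_2})$.

Let $F$ be the source or the target of $\kappa(K_1,K_2)$, restricted to the
torus $S_1\times S_2\times\{s\}$. For $B=J_1\times J_2$, let $F_B$ be the
analogous complex for $\kappa(K_{1,J_1},K_{2,J_2})$. It is supported on $B$,
and $F\to F_B$ is an isomorphism on the interior of $B$. For $B'$ contained in
this interior, $\rsect(F_B)\to\rsect(F_{B'})$ thus factors through
$\rsect(B';F)$. Letting $B$ run over the neighborhoods of a point $x$, we get
$H^n(F)_x\simeq\varinjlim_BH^n\rsect(F_B)$. By (ii), $\kappa(K_1,K_2)$ is then
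an isomorphism on each stalk.
\end{proof}

\begin{lemma}\label{lem:dual}
For $K\in\cat_{S^1}$, one has
$\Psi([K,\one])\simeq\rhom(\Psi(K),\C_{S^1})$.
\end{lemma}

\begin{proof}
Since $i^!j_*\simeq0$, the distinguished triangle
$j_{!!}\to j_*\to i_*i^{-1}j_*\xrightarrow{+1}$ gives
$i^{-1}j_*\simeq i^!j_{!!}[1]$. As $[K,\one]\simeq\dual K[-2]$, we get
\[
i^{-1}j_*[K,\one]\simeq i^!j_{!!}\dual K[-1]\simeq\dual(i^{-1}j_*K)[-1].
\]
It remains to use that $\sh$ commutes with duality.
\end{proof}

\subsection{Convolution on the circle}

Let $K$ be an $\R$-constructible object on a disc centered at $0$. Set
$A=\{u\in\C\,;\ 1/2<|u|<2\}$, and let $\Delta$ be a smaller disc. On
$\Delta\times A$, consider the functions $p_b(z,u)=z^b$ and $m(z,u)=uz$. Let
$i_A$ be the embedding of $A=\{0\}\times A$. Set
\[
N_b(K)=i_A^{-1}\bigl[\,e(\C_{\{z\ne0\}}),\
p_b^{-1}[K,\one]\ctens m^{-1}K\,\bigr]\quad\in\ERc A.
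\]
By construction, $N_b(K)\in\langle K\rangle$.

\begin{proposition}\label{pro:ray}
Assume that $K$ is not monodromic. Then, for $b$ large enough, there is a
radial segment of $A$ near no point of which $\sh(N_b(K))$ is locally constant.
\end{proposition}

\begin{proof}
(i) Set $L=p_b^{-1}[K,\one]\ctens m^{-1}K$, and write $z=re^{i\theta}$,
$u=se^{i\alpha}$. The object $[e(\C_{\{z\ne0\}}),L]$ is the direct image of the
restriction of $L$ to the bordered space $(\{z\ne0\},\Delta\times A)$. The real
oriented blow-up along $\{z=0\}$ is proper. Hence base change and
\S\ref{sse:sh} give
\[
\sh(N_b(K))\simeq\mathrm R\sigma_*\Psi(L),
\]
where $\Psi$ is relative to $S=S^1\times A$, and $\sigma\colon S\to A$ is the
projection. On $\{r>0\}$, the object $L$ is the inverse image of
$[K,\one]\boxtimes_bK$ by the covering
$(\theta,\alpha,s)\mapsto(b\theta,\theta+\alpha,s)$. Set $G=\Psi(K)$ and
$G'=\rhom(G,\C_{S^1})$. By Proposition~\ref{pro:kun} and Lemma~\ref{lem:dual},
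for $b$ large one has $\Psi(L)\simeq F\boxtimes\C_I$, where
\[
F=q_1^{-1}G'\otimes q_2^{-1}G,\qquad
q_1(\theta,\alpha)=b\theta,\quad q_2(\theta,\alpha)=\theta+\alpha.
\]
We have to show that the direct image $H$ of $F$ by
$(\theta,\alpha)\mapsto\alpha$ is not locally constant.

\smallskip\noindent(ii) For $x\in S^1$, set
$\mu^\pm_x(G)=(\rsect_{\{\pm(\theta-x)\ge0\}}G)_x$. These complexes vanish for
all but finitely many $x$. They do not all vanish, since $G$ is not locally
constant. Reversing the orientation of all the circles if necessary, we may
assume $\mu^+_x(G)\not\simeq0$ for some $x$. Then $\mu^-_x(G')\not\simeq0$,
since duality acts on microsupports by the antipodal map (see
\cite[Chapter VIII]{KS90}).

Near a point $(\theta_0,\alpha_0)$, take the coordinates $y_1=\theta_0-\theta$
and $y_2=\theta+\alpha-\theta_0-\alpha_0$. Then $F$ is an exterior product,
constant on the open quadrants, and $\alpha-\alpha_0=y_1+y_2$. The complement
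of $\{y_1\ge0,\ y_2\ge0\}$ in $\{y_1+y_2\ge0\}$ has two components. Each of
them is the trace of a closed half-plane on an open quadrant, whose complement
in that quadrant is contractible. Hence they do not contribute to the local
cohomology at the origin, and
\begin{align*}
(\rsect_{\{\alpha\ge\alpha_0\}}F)_{(\theta_0,\alpha_0)}
&\simeq(\rsect_{\{y_1\ge0,\ y_2\ge0\}}F)_{(\theta_0,\alpha_0)}\\
&\simeq\mu^-_{b\theta_0}(G')\otimes\mu^+_{\theta_0+\alpha_0}(G).
\end{align*}
Choose $(\theta_0,\alpha_0)$ with $b\theta_0=\theta_0+\alpha_0=x$. By the
formula above, the restriction of $\rsect_{\{\alpha\ge\alpha_0\}}F$ to the
circle $\{\alpha=\alpha_0\}$ has finite and non-empty support. Its complex of
global sections, which is $\mu^+_{\alpha_0}(H)$, is therefore non-zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
(i) As recalled in \S\ref{sse:hol}, holonomic objects form a system, and have
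the properties stated in (b) and (c). Hence (a) implies (b) and (c).

\smallskip\noindent(ii) Assume (b) or (c). Then the sheafification of any
object of $\langle K\rangle$ on a curve is locally constant outside a discrete
set. Let $L$ be the object in (d), defined on a small disc. It belongs to
$\langle K\rangle$, and so does $N_b(L)$ for any $b$. By
Proposition~\ref{pro:ray}, $L$ is monodromic. This proves (d).

\smallskip\noindent(iii) Assume (d). Let $\gamma$ be a holomorphic map from the
unit disc to $X$. At each point of the disc, $\gamma^{-1}K$ satisfies the
hypothesis of Theorem~\ref{thm:nf}, and thus has a normal form. By
Theorem~\ref{thm:known}~(ii), $\gamma^{-1}K$ is holonomic. By
Theorem~\ref{thm:known}~(i), so is $K$.
\end{proof}

Corollary~\ref{cor:main} follows, since a system containing $K$ contains
$\langle K\rangle$.

\appendix

\section{Complements on the test by discs}\label{se:ex}

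We show here that testing $K$ itself along pairs of discs does not detect
holonomicity. The example is obtained from $\Ex^{\Re(1/z)}$ by a quasiconformal
change of variable.

Consider the injective group homomorphism $\chi\colon\C^\times\to\C^\times$
given by $\chi(re^{i\theta})=r^{-1/2}e^{-i\theta}$. Let $K\in\ERc\C$ be the
extension by zero of $\Ex^{\Re\chi}$.

\begin{proposition}
The object $[x^{-1}K,y^{-1}K]$ is monodromic for all germs $x,y$ of holomorphic
functions at $0\in\C$. However, $K$ is not holonomic.
\end{proposition}

\begin{proof}
The phase $r^{-1/2}\cos\theta$ is not harmonic. By Proposition~\ref{pro:harm}
and Theorem~\ref{thm:main}, $K$ is not holonomic.

For the first assertion, we may assume that $x$ and $y$ are distinct and not
identically zero. On the punctured disc, the object in question is
$\Ex^{\Re\Phi}$ with $\Phi=\chi(y)-\chi(x)$. By Lemma~\ref{lem:exp}, it is
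enough to check that $\Phi$ is bounded, or has a leading term
$r^{-d}h(\theta)$ where $h$ and $(\arg h)'$ vanish nowhere. Indeed, the zeros
of $\Re h$ are then simple.

If neither $x$ nor $y$ vanishes at $0$, then $\Phi$ is bounded. Otherwise, let
$n>0$ be the larger of their vanishing orders. If their leading terms differ,
the leading term of $\Phi$ is $c\,\chi(z^n)$ with $c\ne0$, and $(\arg h)'=-n$.

It remains to consider the case $x=cz^n+\cdots$ and
$y=x\exp(uz^m+\cdots)$, with $c,u\ne0$ and $m>0$. One has
$\chi(e^v)=e^{-\ell(v)}$, where $\ell(v)=\frac12\Re v+i\Im v$. Hence
\[
\Phi=-\chi(cz^n)\,\ell(uz^m)\,(1+O(r)).
\]
If $2m\ge n$, this is bounded. Note that the derivative of
$t\mapsto\arg\ell(e^{it})$ is at most $2$. If $2m<n$, we thus have
$(\arg h)'\le-n+2m<0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DK16} A. D'Agnolo and M. Kashiwara,
\emph{Riemann-Hilbert correspondence for holonomic D-modules},
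Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016), 69--197.

\bibitem{DK18} \bysame,
\emph{A microlocal approach to the enhanced Fourier-Sato transform in dimension
one}, Adv. Math. \textbf{339} (2018), 1--59.

\bibitem{DK19} \bysame,
\emph{Enhanced perversities},
J. Reine Angew. Math. \textbf{751} (2019), 185--241.

\bibitem{DK21nu} \bysame,
\emph{Enhanced specialization and microlocalization},
Selecta Math. (N.S.) \textbf{27} (2021); \texttt{arXiv:1908.01276}.

\bibitem{DK21} \bysame,
\emph{On a topological counterpart of regularization for holonomic
$\D$-modules}, J. \'Ec. polytech. Math. \textbf{8} (2021), 27--55. Statement
numbers refer to the February 2020 version, \texttt{arXiv:2002.06520}.

\bibitem{Ito20} Y. Ito,
\emph{$\C$-constructible enhanced ind-sheaves},
Tsukuba J. Math. \textbf{44} (2020), 155--201; \texttt{arXiv:1910.09954}.

\bibitem{Kas84} M. Kashiwara,
\emph{The Riemann-Hilbert problem for holonomic systems},
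Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 319--365.

\bibitem{KS90} M. Kashiwara and P. Schapira,
\emph{Sheaves on manifolds},
Grundlehren Math. Wiss. \textbf{292}, Springer, Berlin (1990).

\bibitem{Kuw21} T. Kuwagaki,
\emph{Irregular perverse sheaves},
Compos. Math. \textbf{157} (2021), 573--624.

\bibitem{LR97} J.-M. Lion and J.-P. Rolin,
\emph{Th\'eor\`eme de pr\'eparation pour les fonctions
logarithmico-exponentielles},
Ann. Inst. Fourier \textbf{47} (1997), 859--884.

\bibitem{Mar90} D. Marker,
\emph{Semialgebraic expansions of $\C$},
Trans. Amer. Math. Soc. \textbf{320} (1990), 581--592.

\bibitem{Moc22} T. Mochizuki,
\emph{Curve test for enhanced ind-sheaves and holonomic $D$-modules, I and II},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{55} (2022). Statement numbers refer
to \texttt{arXiv:1610.08572}.

\bibitem{Paw84} W. Paw\l ucki,
\emph{Le th\'eor\`eme de Puiseux pour une application sous-analytique},
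Bull. Polish Acad. Sci. Math. \textbf{32} (1984), 555--560.

\bibitem{Sab13} C. Sabbah,
\emph{Introduction to Stokes structures},
Lecture Notes in Math. \textbf{2060}, Springer, Heidelberg (2013).

\bibitem{Tey16} J.-B. Teyssier,
\emph{Sur une caract\'erisation des $\D$-modules holonomes r\'eguliers},
Math. Res. Lett. \textbf{23} (2016), 273--302.

\bibitem{Ver83} J.-L. Verdier,
\emph{Sp\'ecialisation de faisceaux et monodromie mod\'er\'ee},
Ast\'erisque \textbf{101--102} (1983), 332--364.

\end{thebibliography}
\end{document}
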